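\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathsf a}

\begin{document}

\title[A converse to the antipode formula]{Center problem, Loewner equation and a converse to the antipode formula for Devlin's polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor coefficients of the first return map of an Abel equation are values of Devlin's polynomials. Ebrahimi-Fard and Gray identified these polynomials with the graded components of the output feedback antipode at Ferfera's series. A converse is proved here: a sequence occurs as the values of these components if and only if it grows at most exponentially. Hence every analytic germ tangent to the identity is exactly the return map of a cubic Abel equation with smooth periodic coefficients. Finitely many iterated integrals of the coefficients can be prescribed as well, subject only to the shuffle relations and to the relations given by the antipode. It follows that the components generate the ideal of all iterated integral identities satisfied by centers, and that Ferfera's series is, up to scaling, the only series in its letter with this property. The proof treats the Abel equation as a Loewner equation.
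\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A question going back to Poincar\'e asks when an equilibrium of a planar vector field with purely imaginary eigenvalues is surrounded by closed orbits. If the nonlinear part is a homogeneous polynomial, a change of variables due to Cherkas \cite{Cherkas} reduces this center-focus problem to the Abel equation
\begin{equation}\label{eq:abel}
\dot z=\alpha(t)z^3+\beta(t)z^2,\qquad 0\le t\le\omega .
\end{equation}
It is convenient to treat at the same time the equations of higher order
\begin{equation}\label{eq:abel-m}
\dot z=\sum_{i=1}^m u_i(t)z^{i+1},\qquad m\ge 2,
\end{equation}
where $u_1=\beta$ and $u_2=\alpha$. The first return map $P(u)$ sends a small initial value $z(0)=r$ to $z(\omega)$, and $u=(u_1,\dots,u_m)$ is called a \emph{center} if $P(u)$ is the identity.

Devlin \cite{Devlin} wrote the Taylor coefficients of $P(u)$ as linear combinations of iterated integrals of $u$. If such integrals are encoded by words in letters $x_1,\dots,x_m$, his expansion reads
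\begin{equation}\label{eq:expansion}
P(u)(r)=\sum_{n\ge1}F_{a_n}[u](\omega)\,r^n .
\end{equation}
Here the $a_n$ are noncommutative polynomials, and $F_q$ is the Fliess operator with generating polynomial $q$. The main result of Ebrahimi-Fard and Gray \cite{EG1} explains the origin of the $a_n$. For $m=2$ they are the graded components of the antipode $S$ of the output feedback Hopf algebra, evaluated at the negative of Ferfera's series:
\begin{equation}\label{eq:antipode}
a_n=\sum_{\deg\eta=n}S\sa_\eta(-c)\,\eta,\qquad c=\sum_{j\ge0}j!\,x_1^j .
\end{equation}
The same authors later found a corresponding formula for every $m$, using a Hopf algebra of Toeplitz feedback \cite{EG2}. Brudnyi \cite{Br16} showed that the $a_n$ generate a copy of the classical Fa\`a di Bruno Hopf algebra inside the shuffle algebra.

These results lead from the equation to the antipode. They do not say which values the components \eqref{eq:antipode} can take, whether centers obey further identities, or whether another series could replace $c$. The goal of this paper is to answer these three questions, for real and for complex coefficients. First, for every $m\ge2$ and every sequence $(p_n)_{n\ge2}$,
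\begin{equation}\label{eq:main}
\exists\,u:\ F_{a_n}[u](\omega)=p_n\ \text{ for all }n\ge2
\quad\Longleftrightarrow\quad
\sup_{n\ge2}|p_n|^{1/(n-1)}<\infty .
\end{equation}
The cubic equation \eqref{eq:abel} with smooth periodic coefficients suffices, and the supremum equals the least size of $u$ up to absolute constants. Second, any finite set of iterated integrals of $u$ can be prescribed along with the $p_n$, provided the values respect the shuffle relations and the equations in \eqref{eq:main}. This is the main result, Theorem~\ref{thm:main}. It implies that the $a_n$, $n\ge2$, generate the ideal of all polynomials whose Fliess operators vanish on centers. Third, up to scaling, no series in $x_1$ other than $c$ produces this ideal through the antipode.

The closest earlier results are approximate, are formal, or use infinitely many coefficients. Lins Neto \cite{LinsNeto} proved that the number of limit cycles of cubic equations is unbounded, and Panov \cite{Panov} approximated diffeomorphisms by their return maps. For $m=\infty$, Brudnyi showed that every convergent series is a return map \cite{Br06} and that centers are dense among formal centers \cite{Br08}. He also showed that the cubic equation suffices at the level of formal paths \cite{Br08}. A formal path, however, need not come from any coefficient functions. For finite $m$, both the exact realization \eqref{eq:main} and the density of centers appear to be new.

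The method rests on the fact that \eqref{eq:abel}, written for $1/z$, is a chordal Loewner equation whose capacity may increase or decrease. One explicit equation of this kind collapses a disc of solutions to a point. The given map is glued into the Riemann sphere along this disc, and uniformization yields a new Abel equation. Two ideas are borrowed here. The transport of a Loewner equation by a conformal map is familiar from the work of Lawler, Schramm and Werner \cite{LSW}. Loray \cite{Loray} glued foliated surfaces along rational curves to obtain local normal forms that are polynomial in one variable.

Section~\ref{sec:prelim} collects notation and known facts. The gluing is carried out in Section~\ref{sec:koebe} and is used in Section~\ref{sec:range} to prove \eqref{eq:main}. Section~\ref{sec:centers} contains the main theorem and its consequences for the center problem. Finally, Ferfera's series is characterized in Section~\ref{sec:ferfera}.

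\section{Preliminaries}\label{sec:prelim}

\subsection{Inputs and iterated integrals}

Throughout, $\K$ is $\R$ or $\C$, and $m\ge2$ is fixed. An \emph{input} is an element $u\in L^1([0,\omega],\K^m)$. Initial values in \eqref{eq:abel-m} may be complex in both cases. An input \emph{carries} $z_0$ to $z_1$ if the solution starting at $z_0$ exists on the whole interval and ends at $z_1$. It \emph{realizes} a map $\phi$ on a set $K$ if it carries each $z_0\in K$ to $\phi(z_0)$. A pair $(\beta,\alpha)$ is regarded as an input with $u_i=0$ for $i>2$.

Let $X=\{x_1,\dots,x_m\}$. The letter $x_i$ has weight $i$, weights add under concatenation, and $\deg\eta=\wt\eta+1$. (The letter $x_2$ is called $x_0$ in \cite{EG1}.) Iterated integrals are defined by $E_\emptyset[u]=1$ and
\[
E_{x_i\eta}[u](t)=\int_0^tu_i(s)E_\eta[u](s)\,ds .
\]
The \emph{signature} of $u$ is $\sigma(u)=\sum_\eta E_\eta[u](\omega)\eta$. For the pairing in which words are orthonormal, $F_q[u](\omega)=\langle\sigma(u),q\rangle$ for every $q\in\K\langle X\rangle$.

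An increasing change of time, $u\mapsto(u\circ\tau)\dot\tau$, preserves the signature, the $L^1$ norms and the endpoints of solutions. Inputs may therefore be given on any compact interval. An input is called \emph{smooth} if it is $C^\infty$ and all its derivatives, including the zeroth, vanish at both endpoints. Its periodic extension is then $C^\infty$. A piecewise analytic input becomes smooth under a change of time whose derivative is flat at the ends of each piece. This is done below without comment.

Write $u*v$ for $u$ followed by $v$, and put $\bar u(t)=-u(\omega-t)$ and $\delta_\epsilon u=(\epsilon^iu_i)_i$ for $\epsilon>0$. Then
\begin{gather*}
P(u*v)=P(v)\circ P(u),\qquad P(\bar u)=P(u)^{-1},\qquad P(\delta_\epsilon u)(r)=\epsilon^{-1}P(u)(\epsilon r),\\
\sigma(u*v)=\sigma(v)\sigma(u),\qquad \sigma(\bar u)=\sigma(u)^{-1},\qquad \sigma(\delta_\epsilon u)=\delta_\epsilon\sigma(u),
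\end{gather*}
where $\delta_\epsilon$ multiplies a word $\eta$ by $\epsilon^{\wt\eta}$.

The following facts are standard \cite{Reutenauer}. Under the shuffle product, $\K\langle X\rangle$ is a polynomial algebra on homogeneous generators. Lie polynomials are orthogonal to shuffles of nonempty words. The characters of the shuffle algebra are the exponentials of Lie series, and they include all signatures.

Discarding the words of weight greater than $N$ maps the characters onto a simply connected nilpotent Lie group $G_N$. The image of $\sigma(u)$ is denoted by $\sigma_N(u)$. Every element of $G_N$ equals $\sigma_N(u)$ for a piecewise constant, and hence for a smooth, input $u$. This is the Chow--Rashevskii theorem; see also \cite[Proposition~2.11]{Br08}.

\subsection{Devlin's polynomials and the feedback antipode}

Let $L_i=z^{i+1}\partial_z$ for $i\ge1$, so that $[L_i,L_j]=(j-i)L_{i+j}$. For $\eta=x_{i_1}\cdots x_{i_l}$ put $L_\eta=L_{i_l}\cdots L_{i_1}$, and extend linearly. Devlin's polynomial $a_n$ is the homogeneous polynomial of degree $n$ determined by
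\begin{equation}\label{eq:an}
L_\eta z=\langle a_n,\eta\rangle z^n,\qquad\deg\eta=n .
\end{equation}
Equivalently, $a_1=1$ and $a_n=\sum_{i<n,\,i\le m}(n-i)a_{n-i}x_i$.

For $m=2$, the output feedback Hopf algebra $H$ is the polynomial algebra in the coordinate functions $\sa_\eta(d)=\langle d,\eta\rangle$ on formal series $d$. Let $\tilde\theta_i$ be the derivation of $H$ with $\tilde\theta_i\sa_\eta=\sa_{\eta x_i}$. Put $T_1=\tilde\theta_1$ and $T_2=\tilde\theta_2-\sa_\emptyset\tilde\theta_1$.

\begin{thm}[\cite{Devlin}, {\cite[Theorem~7 and Proposition~9]{EG1}}]\label{thm:known}
The expansion \eqref{eq:expansion} holds for every input. For $m=2$ the antipode of $H$ satisfies
\begin{equation}\label{eq:S}
S\sa_{x_{i_1}\cdots x_{i_l}}=-T_{i_l}\cdots T_{i_1}\sa_\emptyset,
\end{equation}
and the polynomials $a_n$ are given by \eqref{eq:antipode}.
\end{thm}

The next lemma is a slight refinement of the algebraic independence noted in \cite{Br16}.

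\begin{lem}\label{lem:free}
There are homogeneous polynomials $e_1,e_2,\dots$ such that the shuffle algebra is freely generated by $a_2,a_3,\dots$ and $e_1,e_2,\dots$.
\end{lem}

\begin{proof}
The map $q\mapsto L_q$ reverses products, so it sends $\ad_{x_1}^j(x_2)$ to $(-1)^jj!\,L_{j+2}$. Hence $a_{j+3}$ pairs nontrivially with a Lie polynomial, and so does $a_2=x_1$. Thus no $a_n$, $n\ge2$, is a linear combination of shuffles of nonempty words. Since the $a_n$ have distinct weights, they extend to a homogeneous basis of the indecomposables. Any such basis generates the algebra freely.
\end{proof}

\section{Abel equations from the Koebe function}\label{sec:koebe}

In the variable $y=1/z$, equation \eqref{eq:abel} becomes
\begin{equation}\label{eq:loewner}
\dot y=-\beta(t)-\frac{\alpha(t)}{y}.
\end{equation}
A nowhere vanishing solution of \eqref{eq:loewner} gives a solution of \eqref{eq:abel} on the same interval.

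The Koebe function $k(\zeta)=\zeta/(1-\zeta)^2$ maps the unit disc $\D$ conformally onto $\C\setminus(-\infty,-1/4]$. For $0\le t\le1$ define
\[
h_t(\zeta)=t^{-1}k^{-1}\bigl(tk(\zeta)\bigr),\qquad h_0=k .
\]
Each $h_t$ is univalent on $\D$, and $h_1=\id$. The Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
|th_t(\zeta)|\le|\zeta| .
\end{equation}
The model equation is the following one. Up to a change of time, it is the Loewner equation of a half circle \cite{KNK}.

\begin{lem}\label{lem:model}
For $0<|\zeta|<1$ the functions
\[
y^-_t(\zeta)=t+t^2h_t(\zeta),\qquad y^+_t(\zeta)=t+1/h_t(\zeta)
\]
are nowhere vanishing solutions of $\dot y=3-2t/y$ on $0<t\le1$.
\end{lem}

\begin{proof}
Let $\kappa=th_t(\zeta)$. Logarithmic differentiation of $k(\kappa)=tk(\zeta)$ shows that $\xi=\kappa$ satisfies $t\dot\xi=\xi(1-\xi)/(1+\xi)$. This equation is invariant under $\xi\mapsto1/\xi$. For either solution, $y=t(1+\xi)$ satisfies
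\[
\dot y=1+\xi+\frac{\xi(1-\xi)}{1+\xi}=3-\frac{2}{1+\xi}=3-\frac{2t}{y}.
\]
The choices $\xi=\kappa$ and $\xi=1/\kappa$ give $y^-$ and $y^+$. Neither vanishes, since $|\kappa|<1$.
\end{proof}

At $t=0$ the inner solutions $y^-$ collapse to a point, while the outer solutions tend to $1/k(\zeta)$. A change of the conformal structure along the inner solutions therefore has no effect at $t=0$, and this is exploited next. A holomorphic function is called \emph{real} if it commutes with complex conjugation.

\begin{prop}\label{prop:glue}
Let $\phi(z)=z+O(z^2)$ be univalent on $|z|<R$, where $R>1$, and put $\hat\phi(\xi)=1/\phi(1/\xi)$. There are functions $\beta_\phi,\alpha_\phi$, analytic on $[0,1]$, with the following property. For every $0<|\zeta|<1$, equation \eqref{eq:loewner} with these coefficients has a nowhere vanishing solution such that
\[
y(0)=\frac1{k(\zeta)},\qquad y(1)=\frac1{\phi(\zeta)}-\hat\phi(-1).
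\]
In addition:
\begin{enumerate}
\item[(i)] $(\beta_\id,\alpha_\id)=(-3,2t)$. If $\phi$ is real, then $\beta_\phi$ is real-valued and $\alpha_\phi\ge0$.
\item[(ii)] If $R>2$, then $|\beta_\phi(t)|\le18$ and $|\alpha_\phi(t)|\le8t$.
\item[(iii)] If $R$ is fixed and $\phi$ depends holomorphically on finitely many parameters, then $\beta_\phi$ and $\alpha_\phi$ are jointly analytic in $t$ and the parameters.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $1/R<r_1<r_2<1$, with $r_1=1/2$ if $R>2$, and let $A=\{r_1<|\xi|<r_2\}$. The domain $k(\D)$ is open and star-shaped. Hence there is a neighborhood $U\subset\C$ of $[0,1]$ such that, for $t\in U$, the function $h_t(\xi)$ is holomorphic in $(t,\xi)$ and univalent in $\xi$ on a fixed disc of radius greater than $r_2$.

\smallskip
\emph{Step 1: gluing.} Let $W_t=\hat\C\setminus h_t(\{|\xi|\le r_1\})$, and let $\Delta$ be the bounded domain enclosed by the curve $\hat\phi(\{|\xi|=r_2\})$. The annuli $h_t(A)\subset W_t$ and $\hat\phi(A)\subset\Delta$ are collars of the respective boundaries. Glue $W_t$ to $\Delta$ by identifying $h_t(\xi)$ with $\hat\phi(\xi)$ for $\xi\in A$. The boundary of each piece corresponds to a curve in the interior of the other. The result is therefore a compact Riemann surface of genus zero. As $t$ runs over $U$, these surfaces are the fibers of a proper holomorphic submersion onto $U$.

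By the theorem of Fischer and Grauert \cite{FG}, a proper holomorphic submersion with connected, mutually biholomorphic fibers is locally holomorphically trivial. Each fiber has a unique biholomorphism onto $\hat\C$ of the form $x+O(1/x)$ at the point $x=\infty$ of $W_t$. It is obtained from a local trivialization by a M\"obius transformation determined by a $2$-jet at $x=\infty$, so it depends holomorphically on $t$. Its restrictions are univalent maps $\Phi_t:W_t\to\hat\C$ and $\Psi_t:\Delta\to\C$ with
\begin{equation}\label{eq:weld}
\Phi_t\circ h_t=\Psi_t\circ\hat\phi\quad\text{on }A .
\end{equation}
Their images cover $\hat\C$ and overlap only in the image of $A$. For $t=1$, the map $\hat\phi$ on $W_1$ and the identity on $\Delta$ already form a global coordinate. Hence
\begin{equation}\label{eq:Phi1}
\Phi_1=\hat\phi+\text{constant}.
\end{equation}

\emph{Step 2: rescaling.} Write $\Phi_t(x)=x+B(t,1/x)$, where $B$ is holomorphic and $B(t,0)=0$. For $0\le t\le1$ put
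\[
\Theta_t(\xi)=\xi+tB(t,t/\xi),
\]
so that $\Theta_t(\xi)=t\Phi_t(\xi/t)$ when $t>0$. By \eqref{eq:schwarz}, $\Theta_t$ is defined and univalent on $|\xi|>r_1$. It is analytic in $t$ on the closed interval $[0,1]$. For $0<t\le1$ define
\[
\tilde\Phi_t(y)=t^2\Phi_t\Bigl(\frac{y-t}{t^2}\Bigr)-t^2\Phi_t(-1/t),\qquad
\tilde\Psi_t=t^2\Psi_t-t^2\Phi_t(-1/t).
\]
The domain $t+t^2W_t$ of $\tilde\Phi_t$ contains $\{|y-t|>r_1t\}$, and in particular the origin. There
\begin{equation}\label{eq:jet}
\tilde\Phi_t(0)=0,\qquad\tilde\Phi_t'(0)=\Theta_t'(-1),\qquad t\,\tilde\Phi_t''(0)=\Theta_t''(-1).
\end{equation}

\emph{Step 3: the new equation.} Identity \eqref{eq:weld} now reads $\tilde\Phi_t\circ y^-_t=\tilde\Psi_t\circ\hat\phi$ on $A$. Differentiate it in $t$ and apply Lemma~\ref{lem:model}. This shows that the two formulas
\begin{equation}\label{eq:Y}
Y_t\circ\tilde\Phi_t=\partial_t\tilde\Phi_t+\Bigl(3-\frac{2t}y\Bigr)\tilde\Phi_t',\qquad
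Y_t\circ\tilde\Psi_t=\partial_t\tilde\Psi_t
\end{equation}
agree on the overlap of the two images. They define a meromorphic function $Y_t$ on $\hat\C$. It is bounded at infinity because $\tilde\Phi_t(y)=y+O(1)$. Its only pole is a simple one at $\tilde\Phi_t(0)=0$. Hence $Y_t(y)=-\beta_\phi(t)-\alpha_\phi(t)/y$ for some numbers $\beta_\phi(t)$ and $\alpha_\phi(t)$.

Abbreviate $\Phi'=\tilde\Phi_t'(0)$ and $\Phi''=\tilde\Phi_t''(0)$. Since $\partial_t\tilde\Phi_t(0)=0$, expanding the first formula in \eqref{eq:Y} at $y=0$ gives
\[
-\frac{\alpha_\phi}{\Phi'y}-\beta_\phi+\frac{\alpha_\phi\Phi''}{2\Phi'^2}
=-\frac{2t\Phi'}y+3\Phi'-2t\Phi''+O(y).
\]
In view of \eqref{eq:jet},
\begin{equation}\label{eq:coeff}
\alpha_\phi(t)=2t\,\Theta_t'(-1)^2,\qquad\beta_\phi(t)=3\Theta_t''(-1)-3\Theta_t'(-1).
\end{equation}
Both functions are analytic on $[0,1]$.

\smallskip
\emph{Step 4: the solutions.} For $0<t\le1$ one has $|y_t^+(\zeta)-t|>t$, so
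\[
y(t)=\tilde\Phi_t\bigl(y_t^+(\zeta)\bigr)=y_t^+(\zeta)+t^2B\bigl(t,t^2h_t(\zeta)\bigr)-t^2B(t,-t)
\]
is defined. By \eqref{eq:Y} it satisfies $\dot y=Y_t(y)$. It does not vanish, because $\tilde\Phi_t$ is injective and $y^+_t(\zeta)\ne0$. The last expression is analytic at $t=0$, with value $1/k(\zeta)\neq0$. Finally, \eqref{eq:Phi1} gives $y(1)=\hat\phi(1/\zeta)-\hat\phi(-1)$.

\smallskip
\emph{Step 5: the additional claims.} For $\phi=\id$ one has $\Phi_t=\id$ and $\Psi_t=h_t$. If $\phi$ and $t$ are real, conjugation is compatible with the gluing, so $\Phi_t$ is real by uniqueness. Thus (i) follows from \eqref{eq:coeff}.

For (ii), write $\Theta_t(\xi)=\xi+\sum_{j\ge1}b_j\xi^{-j}$. The area theorem \cite{Duren} on $|\xi|>1/2$ gives $|b_j|\le2^{-j-1}$. Hence $|\Theta_t'(-1)|\le2$ and $|\Theta_t''(-1)|\le4$, and \eqref{eq:coeff} gives the bounds.

For (iii), carry out Step 1 over the product of $U$ and the parameter domain.
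\end{proof}

It remains to remove the constant $\hat\phi(-1)$. Let $\gamma$ be a polygonal path from $\hat\phi(-1)$ to $0$, and define the input
\[
u_\phi=(\beta_\phi,\alpha_\phi)*(\dot\gamma,0).
\]
Unless stated otherwise, $\gamma$ is the straight segment.

\begin{cor}\label{cor:koebe}
The input $u_\phi$ carries $k(\zeta)$ to $\phi(\zeta)$ for all small $\zeta$. For a suitable $\gamma$ it does so for all $\zeta\in\D$. If $\phi$ is real, the straight segment is suitable.
\end{cor}

\begin{proof}
The case $\zeta=0$ is trivial. Otherwise, the solution of \eqref{eq:loewner} on the second piece is $\hat\phi(1/\zeta)-\gamma(t)$. It ends at $1/\phi(\zeta)$, and it does not vanish if $\zeta$ is small.

For all $\zeta\in\D$ it suffices that $\gamma$ avoid $\hat\phi(\{|\xi|>1\})$. The complement of this set is a closed domain bounded by an analytic Jordan curve. It contains $\hat\phi(-1)$ on its boundary and $0$ in its interior, so such a path exists. If $\phi$ is real, then $\hat\phi$ takes real values only at real points, by injectivity. The complement then meets $\R$ in the interval $[\hat\phi(-1),\hat\phi(1)]$, which contains $0$.
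\end{proof}

\section{Range of the antipode components}\label{sec:range}

The flow of \eqref{eq:abel} is univalent wherever it is defined. On simply connected domains this turns out to be the only restriction.

\begin{thm}\label{thm:realize}
Let $\Omega\subset\C$ be a simply connected domain containing $0$, and let $\phi(z)=z+O(z^2)$ be univalent on $\Omega$. If $\K=\R$, assume that $\Omega$ is symmetric about $\R$ and that $\phi$ is real. Then for every compact $K\subset\Omega$ there is a smooth input $(\beta,\alpha)$ that realizes $\phi$ on $K$. If $\K=\R$, it can be chosen with $\alpha\le0$ on $[0,\omega/2]$ and $\alpha\ge0$ on $[\omega/2,\omega]$.
\end{thm}

\begin{proof}
Let $g(z)=z+O(z^2)$ map a disc $|z|<R\le\infty$ conformally onto $\Omega$. It is real if $\K=\R$. Choose $\rho<R$ with $K\subset g(\{|z|<\rho\})$. After a dilation it may be assumed that $\rho=1$. Apply Corollary~\ref{cor:koebe}, with suitable paths, to $g$ and to $\phi\circ g$. For every $\zeta\in\D$, the input $\bar u_g*u_{\phi\circ g}$ carries $g(\zeta)$ first to $k(\zeta)$ and then to $\phi(g(\zeta))$. The signs of $\alpha$ follow from Proposition~\ref{prop:glue}(i).
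\end{proof}

In particular, let $\phi(z)=z+O(z^2)$ be real analytic with $\phi'>0$ on a compact interval containing $0$. Then $\phi$ is univalent on a thin complex neighborhood of the interval, so it is realized on the entire interval. Also, an analytic planar vector field whose linear part is a rotation has, in polar coordinates, an analytic return map tangent to the identity. This map is thus always the return map of a cubic equation \eqref{eq:abel}, whether or not the nonlinearity is homogeneous.

\begin{exam}\rm
The change of sign in Theorem~\ref{thm:realize} cannot be avoided. The Schwarzian derivative of the return map of \eqref{eq:abel} is given by the classical formula
\[
6\int_0^\omega\alpha(t)\bigl(\partial z(t)/\partial r\bigr)^2dt .
\]
It has one sign for real $r$ if $\alpha$ has one sign. The Schwarzian derivative of $r+r^4$ is $24r+O(r^4)$. Hence this map requires one change of sign of $\alpha$, and no map requires more.
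\end{exam}

The equivalence \eqref{eq:main} is now proved in a quantitative form. Put $\|u\|=\max_i\|u_i\|_{L^1}^{1/i}$, so that $\|\delta_\epsilon u\|=\epsilon\|u\|$.

\begin{thm}\label{thm:range}
Let $(p_n)_{n\ge2}$ be a sequence in $\K$, and let $M=\sup_n|p_n|^{1/(n-1)}$. Every input with
\begin{equation}\label{eq:values}
F_{a_n}[u](\omega)=p_n,\qquad n\ge2,
\end{equation}
satisfies $\|u\|\ge M/8$. Conversely, if $M<\infty$, then \eqref{eq:values} holds for a smooth input $u=(\beta,\alpha)$ with $\|u\|\le192M$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known}, condition \eqref{eq:values} says that $P(u)$ is the series $\phi(r)=r+\sum_{n\ge2}p_nr^n$. Suppose this holds with $u\ne0$, and let $0<|r|\le1/(8\|u\|)$. As long as $|z|\le2|r|$,
\[
|z(t)-r|\le\sum_{i\ge1}\|u\|^i(2|r|)^{i+1}\le\tfrac23|r| .
\]
Hence the solution exists on $[0,\omega]$, and $|\phi(r)-r|\le|r|$. Cauchy's estimate gives $|p_n|\le(8\|u\|)^{n-1}$.

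For the converse, take $u=0$ if $M=0$. Otherwise a dilation reduces the claim to $M=1/8$. For $|z|<9/4$ one then has
\[
|\phi'(z)-1|\le(1-|z|/8)^{-2}-1<1,
\]
so $\phi$ is univalent on this disc. Moreover, $|\phi(-1)|\ge6/7$. By Corollary~\ref{cor:koebe}, the input $u=\bar u_\id*u_\phi$ has return map $\phi$. Proposition~\ref{prop:glue}(i) and (ii) give
\[
\|\beta\|_{L^1}\le1+3+18+\tfrac76<24,\qquad\|\alpha\|_{L^1}\le1+4 .
\]
Thus $\|u\|\le24=192M$.
\end{proof}

The hypothesis $m\ge2$ is necessary, since $m=1$ gives only M\"obius transformations. Smooth inputs also cannot be replaced by polynomials or trigonometric polynomials. Indeed, for inputs of bounded degree the $p_n$ are polynomials in finitely many parameters, so they satisfy a nontrivial algebraic relation. Taking the union over all degrees still misses almost every sequence with entries in $[-1,1]$.

Two questions are not settled here. Before the change of time, the real inputs in Theorem~\ref{thm:realize} consist of four analytic pieces, and it remains open whether a single analytic piece suffices. The method also does not apply to lacunary equations such as $\dot z=u_1z^2+u_3z^4$.

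\section{Center conditions from the feedback antipode}\label{sec:centers}

The next task is to vary the signature of an input while keeping its return map fixed. This requires a large supply of centers.

\begin{prop}\label{prop:centers}
Let $N\ge1$ and $\rho>0$. Suppose $\chi\in G_N$ satisfies $\langle\chi,a_n\rangle=0$ for $2\le n\le N+1$. Then $\chi=\sigma_N(u)$ for a smooth input $u$ that realizes the identity on $|z|\le\rho$.
\end{prop}

\begin{proof}
Let $\Gamma_\rho$ be the set of all $\sigma_N(u)$, where $u$ is smooth and realizes the identity on $|z|\le\rho$. It is a subgroup of $G_N$, and
\[
\delta_\epsilon\Gamma_\rho=\Gamma_{\rho/\epsilon}\subset\Gamma_\rho\qquad\text{for }0<\epsilon\le1 .
\]
Letting $\epsilon\to0$ shows that $\Gamma_\rho$ is arcwise connected. By Yamabe's theorem \cite{Yamabe}, an arcwise connected subgroup of a Lie group is a connected Lie subgroup. Since $G_N$ is simply connected and nilpotent, $\Gamma_\rho=\exp\mathfrak c$ for a real Lie subalgebra $\mathfrak c$. In particular, $\Gamma_\rho$ is closed. Comparing dimensions in $\delta_\epsilon\mathfrak c\subset\mathfrak c$ gives $\Gamma_{\rho/\epsilon}=\Gamma_\rho$. Thus $\Gamma=\Gamma_\rho$ is independent of $\rho$, and it contains $\sigma_N(u)$ for every smooth center $u$. It remains to show that $\chi$ is a limit of such elements.

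Choose a smooth input $v$ with $\sigma_N(v)=\chi$. By Theorem~\ref{thm:known}, $\phi=P(v)$ has the form $\phi(z)=z+\sum_{n\ge N+2}p_nz^n$. Put
\[
\psi(\epsilon,z)=\sum_{n\ge N+2}p_n\epsilon^{n-N-2}z^n,\qquad
\phi_\epsilon(z)=\epsilon^{-1}\phi(\epsilon z)=z+\epsilon^{N+1}\psi(\epsilon,z).
\]
For $(\epsilon,\lambda)$ near the origin of $\C^2$, the maps $z+\lambda\psi(\epsilon,z)$ form a holomorphic family of univalent functions on $|z|<3$. They equal the identity when $\lambda=0$. Apply Proposition~\ref{prop:glue}(iii) and then set $\lambda=\epsilon^{N+1}$. This gives
\[
u_{\phi_\epsilon}-u_\id=O(\epsilon^{N+1})
\]
uniformly in time. Iterated integrals are locally Lipschitz functions of the input. Hence, for small $\epsilon>0$, the input $v_\epsilon=\bar u_\id*u_{\phi_\epsilon}$ is $\K$-valued and satisfies
\[
P(v_\epsilon)=\phi_\epsilon,\qquad\sigma_N(v_\epsilon)=1+O(\epsilon^{N+1}).
\]
Now let $v'_\epsilon=\delta_{1/\epsilon}v_\epsilon$. Then $P(v'_\epsilon)=\phi$, and $\sigma_N(v'_\epsilon)=1+O(\epsilon)$ because only weights up to $N$ occur. Consequently $v*\overline{v'_\epsilon}$ is a center, and its image in $G_N$ tends to $\chi$ as $\epsilon\to0$.
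\end{proof}

The main result of the paper follows.

\begin{thm}\label{thm:main}
Let $m\ge2$ and $N\ge1$. Let $\chi\in G_N$, and let $(p_n)_{n\ge2}$ be a sequence in $\K$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is an input $u$ with $\sigma_N(u)=\chi$ and $F_{a_n}[u](\omega)=p_n$ for all $n\ge2$.
\item[(b)] There is a smooth input with these properties.
\item[(c)] $\sup_n|p_n|^{1/(n-1)}<\infty$, and $\langle\chi,a_n\rangle=p_n$ for $2\le n\le N+1$.
\end{enumerate}
Suppose, moreover, that $\phi(r)=r+\sum p_nr^n$ extends to a domain $\Omega$ as in Theorem~\ref{thm:realize}. Then the input in \textup{(b)} can be chosen to realize $\phi$ on any given compact $K\subset\Omega$.
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{thm:range}. Assume (c). The series $\phi$ converges, so it is univalent on some disc. Theorem~\ref{thm:realize} provides a smooth input $u$ that realizes $\phi$ on $K$, where $K$ may be assumed to contain a neighborhood of $0$.

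Choose $v$ with $\sigma_N(v)=\chi$. By (c) and Theorem~\ref{thm:known}, $P(v)$ and $P(u)$ agree modulo $r^{N+2}$. Hence $P(v*\bar u)(r)=r+O(r^{N+2})$, and Proposition~\ref{prop:centers} applies to $\sigma_N(v*\bar u)$. It yields a smooth input $v'$ with $\sigma_N(v')=\sigma_N(v*\bar u)$ that realizes the identity on a disc containing $K$. Then $v'*u$ realizes $\phi$ on $K$, and $\sigma_N(v'*u)=\sigma_N(v*\bar u*u)=\chi$.
\end{proof}

The theorem characterizes the algebra and the ideal generated by the antipode components in terms of the differential equation alone. Following \cite{Br08,Br16}, a \emph{formal center} is a character of the shuffle algebra that annihilates every $a_n$ with $n\ge2$.

\begin{cor}\label{cor:ideal}
Let $m\ge2$ and $q\in\K\langle X\rangle$.
\begin{enumerate}
\item[(i)] The number $F_q[u](\omega)$ depends only on the return map $P(u)$ if and only if $q$ is a shuffle polynomial in $a_2,a_3,\dots$.
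\item[(ii)] Let $\phi(r)=r+\sum p_nr^n$ be a convergent series over $\K$. Then $F_q[u](\omega)=0$ for all $u$ with $P(u)=\phi$ if and only if $q$ lies in the shuffle ideal generated by the $a_n-p_n$, $n\ge2$. In particular, the $a_n$, $n\ge2$, generate the ideal of all polynomials vanishing on centers, and none of them can be omitted.
\item[(iii)] Every formal center is a coefficientwise limit of signatures of smooth centers.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose the words of $q$ have weight at most $N$. By Lemma~\ref{lem:free}, $q=Q(a_2,\dots,a_{N+1};e)$ for a unique commutative polynomial $Q$, where $e$ lists the $s$ generators $e_j$ of weight at most $N$. A character can take arbitrary values on free generators. By Theorem~\ref{thm:main}, the values of $F_q[u](\omega)$ on the inputs with $P(u)=\phi$ are therefore exactly the numbers
\[
Q(p_2,\dots,p_{N+1};y),\qquad y\in\K^s .
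\]
They all vanish if and only if $Q$ lies in the ideal generated by the $a_n-p_n$. No generator is redundant, since the $a_n$ are independent variables. This proves (ii). Because $p_2,\dots,p_{N+1}$ are arbitrary, the values are constant for every $\phi$ if and only if $Q$ does not involve $e$. This proves (i). Statement (iii) is Proposition~\ref{prop:centers} applied for every $N$.
\end{proof}

\begin{exam}\rm
Let $m=2$, and consider the moments
\[
\mu_j=\int_0^\omega\alpha(t)\Bigl(\int_0^t\beta(s)\,ds\Bigr)^jdt=j!\,E_{x_2x_1^j}[u](\omega).
\]
The vanishing of $a_2,\dots,a_5$ forces $\mu_0=\mu_1=\mu_2=0$ at a center. For $j\ge3$, the word $x_2x_1^j$ pairs nontrivially with $\ad_{x_1}^j(x_2)$ and trivially with $[x_2,\ad_{x_1}^{j-2}(x_2)]$. The pairing of $a_{j+3}$ with the second bracket is $\pm(j-2)!\,(j-2)\ne0$. Hence the words $x_2x_1^j$, $j\ge3$, can be included among the generators $e_1,e_2,\dots$ of Lemma~\ref{lem:free}. By Theorem~\ref{thm:main}, every finite list of numbers $\mu_3,\dots,\mu_l$ consists of the moments of a smooth center.
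\end{exam}

\section{Ferfera's series from the center problem}\label{sec:ferfera}

In this section $m=2$. Formula \eqref{eq:antipode} makes sense for any series $d$ in place of $c$, and it defines polynomials
\[
a_n(d)=\sum_{\deg\eta=n}S\sa_\eta(-d)\,\eta .
\]
Since the antipode is an involution, any sequence of homogeneous polynomials of degrees $1,2,\dots$ arises in this way. The content of Theorem~\ref{thm:known} is thus that Devlin's polynomials come from a series in the single letter $x_1$. Within this class, the center problem determines the series.

\begin{thm}\label{thm:ferfera}
For a nonconstant series $d=\sum_{j\ge0}d_jx_1^j$ over $\K$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] $F_{a_n(d)}[u](\omega)=0$ for every $n\ge2$ and every center $u$.
\item[(b)] The $a_n(d)$, $n\ge2$, generate the shuffle ideal of all polynomials vanishing on centers.
\item[(c)] $d=\sum_{j\ge0}j!\,\lambda^{j+1}x_1^j$ for some $\lambda\ne0$.
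\end{enumerate}
\end{thm}

\begin{proof}
Let $f(w)=\sum_jd_jw^j/j!\in\K[[w]]$, $D_1=\partial_w$ and $D_2=f\partial_w$. Define $D_q$ for $q\in\K\langle X\rangle$ in the same way as $L_q$. Consider the algebra morphism $H\to\K[[w]]$ that sends $\sa_{x_1^j}$ to $-f^{(j)}$ and all other coordinate functions to zero. It intertwines $T_i$ with $D_i$, and setting $w=0$ amounts to evaluation at $-d$. Therefore \eqref{eq:S} gives
\begin{equation}\label{eq:Sd}
S\sa_\eta(-d)=(D_\eta f)(0).
\end{equation}

In case (c) one has $f=\lambda/(1-\lambda w)$ and $f'=f^2$. The substitution $z=f(w)$ then turns $L_i$ into $D_i$. By \eqref{eq:an} and \eqref{eq:Sd}, $a_n(d)=\lambda^na_n$, so (b) follows from Corollary~\ref{cor:ideal}. Clearly (b) implies (a).

Assume (a). Let $\ell$ be a homogeneous Lie polynomial with $L_\ell=0$, and write $D_\ell=h\partial_w$. By \eqref{eq:an}, $\exp\ell$ is a formal center. By Corollary~\ref{cor:ideal}(iii), it annihilates every $a_n(d)$ with $n\ge2$. In view of \eqref{eq:Sd}, this means that $(D_\ell^jf)(0)=0$ for all $j\ge1$. If $j$ is the order of vanishing of $f-f(0)$, then $(D_\ell^jf)(0)=h(0)^jf^{(j)}(0)$. Hence $h(0)=0$. The same argument applied to $\ad_{x_1}^i(\ell)$ gives $h^{(i)}(0)=0$ for all $i$. Thus $D_\ell=0$.

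It follows that $L_1\mapsto D_1$, $L_2\mapsto D_2$ extends to a morphism of Lie algebras. Since $[L_1,L_i]=(i-1)L_{i+1}$, this morphism sends $L_{j+2}$ to $f_j\partial_w$, where $f_j=f^{(j)}/j!$. The remaining commutation relations become
\begin{equation}\label{eq:witt}
(j+1)f_if_{j+1}-(i+1)f_jf_{i+1}=(j-i)f_{i+j+2},\qquad i,j\ge0 .
\end{equation}
The pairs $(i,j)=(0,1),(0,2),(1,2)$ give
\[
f_3=2f_0f_2-f_1^2,\qquad2f_4=3f_0f_3-f_1f_2,\qquad f_5=3f_1f_3-2f_2^2 .
\]
The pair $(0,3)$, and the pairs $(0,4)$ and $(1,3)$ taken together, give
\[
3f_5=4f_0f_4-f_1f_3,\qquad5f_0f_5-9f_1f_4+4f_2f_3=0 .
\]
Put $s=f_1/f_0^2$ and $\tau=f_2/f_0^3$ in the field $\K((w))$. The last two relations then read
\[
3\tau^2+(6-11s)\tau+5s^3-3s^2=0,\qquad4\tau^2-(6s+s^2)\tau+3s^3=0 .
\]
Eliminating $\tau^2$ yields $(3s^2-26s+24)\tau=12s^2-11s^3$.

If $s$ were transcendental over $\K$, the first quadratic would therefore have a root in $\K(s)$. This is impossible, because its discriminant is a polynomial in $s$ of degree three. Hence $s$ is algebraic over $\K$, and so it is a constant. It is nonzero since $f$ is not constant. Now $f'=sf^2$ gives $f_j=s^jf^{j+1}$, and the relation $f_3=2f_0f_2-f_1^2$ reduces to $s^3=s^2$. Thus $f'=f^2$, which is (c) with $\lambda=f(0)$.
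\end{proof}

\end{document}
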